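\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\title{Touring Disjoint Disks and Fat Bodies in $\MO(n\log\frac1\eps)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{touring regions problem} asks for a path in $\R^d$ between two given points that meets regions $R_1,\dots,R_n$ in order and is within a factor $1+\eps$ of the shortest such path.

Our main result is a deterministic $\MO(n\log\frac1\eps)$-time algorithm for disjoint disks, improving the $\MO(\frac{n}{\sqrt\eps}\log\frac1\eps+\frac1\eps)$ bound of Qi, Qi, and Chen. The same bound holds in every fixed dimension for disjoint convex fat bodies given by closest point oracles. For this class it is optimal: even randomized algorithms need $\Omega(n\log\frac1\eps)$ oracle calls, already in the plane. For arbitrary convex bodies, which may be thin and may intersect, we obtain $\MO(n\log\frac n\eps)$ time. The upper bounds come from an interior point method for chains of convex functions that spends linear time per bit of accuracy.
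\end{abstract}

\section{Introduction}

In the \emph{touring regions problem}, a path in $\R^d$ must lead from a point $p_0$ to a point $p_{n+1}$ and meet regions $R_1,\dots,R_n$ in the prescribed order. Its length may exceed the minimum by a factor of at most $1+\eps$. We study convex regions in any fixed dimension, and we determine the complexity of the problem for disjoint fat bodies given by closest point oracles.

For convex polygons in the plane, the problem can be solved exactly, as shown by Dror et al.~\cite{delm}. With $|V|$ vertices in total, the algorithms of Tan and Jiang~\cite{tj} take $\MO(|V|n)$ time for disjoint polygons and $\MO(|V|n^2)$ time in general. Casel et al.~\cite{casel} recently found subquadratic algorithms for orthogonal polygons in the $L_1$ metric. For curved regions, Polishchuk and Mitchell~\cite{pm} used second-order cone programming, which handles balls in $\MO(n^{3.5}\log\frac1\eps)$ time.

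The closest earlier work is that of Qi, Qi, and Chen~\cite{qqc}, whose model we adopt. They tour disjoint disks in $\MO(\frac n{\sqrt\eps}\log\frac1\eps+\frac1\eps)$ time, and they also treat balls, fat bodies, and general convex bodies. Their algorithms discretize the regions, so the running times are polynomial in $1/\eps$.

A better dependence on $\eps$ is implicit in work on general convex optimization. Dong, Lee, and Ye~\cite[Theorem 1.3]{dly} solve convex programs of small treewidth in nearly linear expected time; see also~\cite{gs}. Touring convex bodies can be written as such a program. This gives a randomized $n\polylog\frac n\eps$ bound, which the grouping technique of~\cite{qqc} turns into $n\polylog\frac1\eps$ for disjoint fat bodies. We have not seen these consequences stated, but we regard them as the bounds to beat. For sums of convex functions that each depend on a constant number of variables, Dong et al.~\cite{djlpy} show that $\MO(n\log\frac n\eps)$ subgradient queries suffice and $\Omega(n\log\frac1\eps)$ are needed. Their algorithm spends polynomial time per query.

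\subsection{Formal problem description}

\begin{definition}[Approximate touring]
The input consists of points $p_0,p_{n+1}\in\R^d$, nonempty closed convex sets $R_1,\dots,R_n\subseteq\R^d$, and $0<\eps\le\frac12$. A \emph{tour} is a choice of points $p_i\in R_i$, and its length is $\sum_{i=0}^n\|p_{i+1}-p_i\|$. The output must be a tour of length at most $(1+\eps)\OPT$, where $\OPT$ is the minimum length.
\end{definition}

We put $R_0=\{p_0\}$ and $R_{n+1}=\{p_{n+1}\}$. Each region comes with a \emph{closest point oracle}, which returns the point of the region nearest to a query point in $\MO(1)$ time. For a disk or a ball, the oracle is a formula in the center and radius. We count arithmetic operations, comparisons, and square roots on real numbers at unit cost. The dimension $d$ is a constant.

\begin{definition}[Fatness and ply]
The regions are \emph{fat} if each $R_i$ contains a ball of a given radius $r_i>0$ and has diameter at most $\Gamma r_i$, for a given constant $\Gamma$. They have \emph{ply at most $\Lambda$} if no point belongs to more than $\Lambda$ of them. Disjoint regions have ply $1$.
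\end{definition}

\subsection{Summary of results}

\begin{theorem}\label{thm:fat}
There is a deterministic $\MO(n\log\frac1\eps)$-time algorithm for touring disjoint disks, disjoint balls, or disjoint convex fat bodies in $d$ dimensions. For convex fat bodies with a given ply bound $\Lambda$, the time is $\MO(n\log\frac\Lambda\eps)$.
\end{theorem}

\begin{theorem}\label{thm:convex}
There is a deterministic $\MO(n\log\frac n\eps)$-time algorithm for touring arbitrary closed convex sets in $d$ dimensions.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $n\ge2$, and let $\eps$ be below a suitable constant. Any algorithm that tours $n$ disjoint convex fat bodies given by closest point oracles, with success probability at least $2/3$, makes $\Omega(n\log\frac1\eps)$ oracle calls in expectation on some instance.
\end{theorem}

Table~\ref{tab} compares these bounds with the earlier ones. For disjoint fat bodies the complexity is $\Theta(n\log\frac1\eps)$. For arbitrary convex bodies it is $\Theta(n\log\frac1\eps)$ whenever $\eps\le n^{-\Omega(1)}$.

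Two questions remain open. We do not know whether Theorem~\ref{thm:convex} needs its $n\log n$ term when $\eps$ is larger. Also, Theorem~\ref{thm:lower} concerns oracle access, so it does not rule out a faster real-number algorithm for explicitly given disks. Our hidden constants grow quickly with $d$, and we have not tried to reduce them.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|c|}
\hline
Regions & Qi, Qi, and Chen~\cite{qqc} & Via~\cite{dly}, randomized & This paper\\
\hline\hline
Disjoint disks & $\MO(\frac n{\sqrt\eps}\log\frac1\eps+\frac1\eps)$ & $n\polylog\frac1\eps$ & $\MO(n\log\frac1\eps)$\\
Disjoint balls & $\MO(\frac n{\eps^{d-1}}\log^2\frac1\eps+\frac1{\eps^{2d-2}})$ & $n\polylog\frac1\eps$ & $\MO(n\log\frac1\eps)$\\
Disjoint fat, $d=2$ & $\MO(\min(\frac n\eps,\frac{n^2}{\sqrt\eps}))$ & $n\polylog\frac1\eps$ & $\Theta(n\log\frac1\eps)$\\
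Disjoint fat & $\MO(\frac n{\eps^{2d-2}})$ & $n\polylog\frac1\eps$ & $\Theta(n\log\frac1\eps)$\\
Convex & $\MO(n^{2d-1}(\log\log n+\frac1{\eps^{2d-2}}))$ & $n\polylog\frac n\eps$ & $\MO(n\log\frac n\eps)$\\
\hline
\end{tabular}
\caption{Time for touring $n$ regions in fixed dimension $d\ge2$.}\label{tab}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:convex} develops the interior point method and proves Theorem~\ref{thm:convex}. Section~\ref{sec:fat} deduces Theorem~\ref{thm:fat}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The appendix proves three routine estimates.

\subsection{Summary of techniques}

\paragraph{Smoothing (Section~\ref{sec:convex}).}
We write the cost of a tour as a sum of convex functions of consecutive vertices, and we attach a log-concave density to each summand. If every pair of consecutive vertices is near the mean of its density, the tour is nearly optimal. We repeatedly sharpen the densities and restore this property. This is the entropic barrier of Bubeck and Eldan~\cite{be}, viewed as simulated annealing as in Abernethy and Hazan~\cite{ah}.

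\paragraph{Centering in linear time (Section~\ref{sec:convex}).}
From robust interior point methods~\cite{cls,lsz,dly} we take the idea of keeping a linear model of each summand and updating it only when it becomes stale. As in~\cite{dly}, the solution is stored implicitly on an elimination tree. Two changes remove the logarithmic overhead of that framework.

First, we control the errors with a potential that blows up at a fixed error level, in place of a soft maximum. A summand close to this level receives a stronger correction and a more precise model, and the potential pays for both. Second, each tree node withholds updates until their exact $\ell_2$ size passes a threshold. The number of visits per level then decreases geometrically with the height, so a visit to a leaf costs $\MO(1)$ amortized time.

\paragraph{Packing and grouping (Section~\ref{sec:fat}).}
These two ideas are from~\cite{qqc}. They split an instance with fat bodies into independent instances with $\MO(\Lambda/\eps)$ regions each.

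\paragraph{Hiding a contact point (Section~\ref{sec:lower}).}
We build pairs of bodies that almost touch at a point encoded by a random string. A closest point query reveals $\MO(1)$ symbols of the string in expectation. The counting follows the string guessing method of Braun, Guzm\'an, and Pokutta~\cite{bgp}.

\section{Convex bodies}\label{sec:convex}

We solve a more general problem. Let $Q=[-1,1]^d$ and $k=2d$.

\begin{theorem}[Chains of convex functions]\label{thm:chain}
Let $f_1,\dots,f_N\colon Q^2\to[0,1]$ be continuous convex functions that can be evaluated in $\MO(1)$ time, and let $F(x)=\sum_{i=1}^Nf_i(x_{i-1},x_i)$. For $0<\delta\le\frac12$, a point $x\in Q^{N+1}$ with $F(x)\le\min F+\delta N$ can be found deterministically in $\MO(N\log\frac1\delta)$ time.
\end{theorem}

We call the index $i$ a \emph{link}. By appending zero functions and halving $\delta$, we may assume that $N=2^H$ with $H\ge1$.

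\subsection{Smoothing}

For a positive definite matrix $M$, write $\|w\|_M=\sqrt{w^\top Mw}$. Let $g$ be a probability density on $\R^k$ with mean $m$ and covariance $\Sigma$. We call $(\bar m,\bar\Sigma)$ an \emph{$\eta$-estimate} of $g$ if
\[
\|\bar m-m\|_{\Sigma^{-1}}\le\eta\qquad\text{and}\qquad(1-\eta)\Sigma\preceq\bar\Sigma\preceq(1+\eta)\Sigma .
\]
This notion is invariant under affine changes of coordinates. We need one published result.

\begin{fact}[{Lov\'asz and Vempala~\cite[Theorem 5.14]{lv}}]\label{fact}
There are $c_0,C_0>0$, depending only on $k$, such that every log-concave density $g$ on $\R^k$ with mean $0$ and covariance $I$ satisfies $g\le C_0$ everywhere and $g(w)\ge c_0$ for $\|w\|\le c_0$.
\end{fact}

The next two lemmas are proved in the appendix. The constants $c_1,c_2>0$ and the integer $q\ge2$ depend only on $k$.

\begin{lemma}[Perturbation]\label{lem:perturb}
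Let $g$ be a log-concave density with covariance $\Sigma$. Let $a\ge0$ and $b\in\R^k$ satisfy $\lambda:=a+\|b\|_\Sigma\le c_1$. Then the mean and covariance of the density proportional to $g(w)^{1+a}e^{\ip bw}$ form an $\MO(\lambda)$-estimate of $g$.
\end{lemma}

\begin{lemma}[Estimation]\label{lem:estimate}
Let $g$ be a density proportional to $e^{-V}$, where $V\colon\R^k\to\R\cup\{\infty\}$ is convex and can be evaluated in $\MO(1)$ time. Given a $c_2$-estimate of $g$ and $0<\eta\le1$, we can compute an $\eta$-estimate in $\MO(\eta^{-q})$ time.
\end{lemma}

A \emph{state} consists of a number $\beta>0$, points $x_0,\dots,x_N\in\R^d$, and multipliers $y_0,\dots,y_N\in\R^d$ with $y_0=y_N=0$. Put $u_i=(x_{i-1},x_i)$ and $s_i=(y_{i-1},-y_i)$. For arbitrary sequences $x$ and $y$ we have the telescoping identity
\begin{equation}\label{eq:tel}
\sum_{i=l+1}^{r}\ip{u_i}{s_i}=\ip{x_l}{y_l}-\ip{x_r}{y_r}.
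\end{equation}
Link $i$ has the log-concave density
\[
g_i(w)\propto\exp\big(-\beta f_i(w)+\ip{s_i}{w}\big),\qquad w\in Q^2 .
\]
Let $m_i$ and $\Sigma_i$ be its mean and covariance. We measure the error of the link by
\[
e_i=u_i-m_i,\qquad\gamma_i=\|e_i\|_{\Sigma_i^{-1}}/\rho .
\]
Here $\rho\le\min(c_0,c_2,\frac12)$ is a positive constant, depending only on $d$, that is fixed in Lemma~\ref{lem:energy}.

\begin{lemma}[Certificate]\label{lem:cert}
If $\gamma_i\le1$ for all $i$, then $x\in Q^{N+1}$ and $F(x)\le\min F+\MO(N/\beta)$.
\end{lemma}

\begin{proof}
Fact~\ref{fact} gives $g_i(u_i)\ge(c_0/C_0)\sup g_i>0$. So $u_i\in Q^2$, and a minimizer $x^*$ of $F$ satisfies
\[
\beta f_i(u_i)-\ip{s_i}{u_i}\le\beta f_i(u_i^*)-\ip{s_i}{u_i^*}+\log(C_0/c_0).
\]
Sum over $i$. The inner products cancel on both sides by~\eqref{eq:tel}.
\end{proof}

\subsection{Centering in linear time}

The main step of the algorithm is the following.

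\begin{lemma}[Centering]\label{lem:center}
Suppose we are given a state with all $\gamma_i\le\frac34$ and a $c_2$-estimate of each $g_i$. In $\MO(N)$ time we can compute a state with the same $\beta$ and all $\gamma_i\le\frac12$, together with a $c_2$-estimate of each new density.
\end{lemma}

We move $(x,y)$ along a piecewise linear trajectory, parametrized by $t\in[0,1]$. The \emph{slack} of link $i$ is
\[
\xi_i=1-\tfrac34t-\gamma_i^2 .
\]
At $t=0$ all slacks are at least $\frac7{16}$. If they are still positive at $t=1$, then all $\gamma_i<\frac12$. The algorithm never evaluates $\xi_i$, $m_i$, or $\Sigma_i$ exactly.

\subsubsection{Local models}

Let $\theta>0$ be a constant that is sufficiently small compared with $\rho$. Each link keeps a \emph{model}, which changes only when the link is \emph{refreshed}. All links are refreshed at $t=0$. A refresh does the following.
\begin{enumerate}
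\item Record the current $(u_i,s_i,t)$ as the \emph{anchor} of the link.
\item Use Lemma~\ref{lem:estimate} to turn the previous estimate into a $(\theta\xi_i^{\rm old})$-estimate $(\bar m_i,\bar\Sigma_i)$ of the current $g_i$. Here $\xi_i^{\rm old}$ is the value of $\bar\xi_i$ in the previous model, or $\frac12$ at $t=0$.
\item Set
\[
\bar e_i=u_i-\bar m_i,\qquad\bar\xi_i=1-\tfrac34t-\|\bar e_i\|^2_{\bar\Sigma_i^{-1}}/\rho^2,\qquad K_i=\bar\xi_i^{-q-1}.
\]
\end{enumerate}
A refresh takes $\MO((\xi_i^{\rm old})^{-q})$ time. We measure a displacement $(\Delta u_i,\Delta s_i,\tau)$ of $(u_i,s_i,t)$ by the norm
\[
|(\Delta u_i,\Delta s_i,\tau)|_i=\bar\xi_i^{-1}\Big(\|\Delta u_i\|^2_{\bar\Sigma_i^{-1}}+\|\Delta s_i\|^2_{\bar\Sigma_i}+\tau^2\Big)^{1/2}.
\]
The \emph{drift} of a link is the norm of its displacement from its anchor. Small drift keeps a model accurate; the proof is in the appendix.

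\begin{lemma}[Accuracy]\label{lem:accurate}
Let $\theta/\rho$ be a sufficiently small constant. As long as the drift of link $i$ has never exceeded $7\theta$, its refreshes are well defined, and the following hold:
\begin{enumerate}
\item[(a)] $0<\bar\xi_i\le1$ and $\frac12\bar\xi_i\le\xi_i\le2\bar\xi_i$;
\item[(b)] $(\bar m_i,\bar\Sigma_i)$ is a $\rho$-estimate of the current $g_i$;
\item[(c)] $\|\bar e_i-e_i\|_{\Sigma_i^{-1}}\le\rho/16$.
\end{enumerate}
\end{lemma}

Between refreshes, the state moves with the constant velocity that solves
\begin{equation}\label{eq:flow}
\dot u_i=\bar\Sigma_i\dot s_i-K_i\bar e_i\quad(1\le i\le N),\qquad\dot y_0=\dot y_N=0 .
\end{equation}
Lemma~\ref{lem:motion} below shows that the solution exists and is unique. Since $\dot m_i=\Sigma_i\dot s_i$, the first term makes $u_i$ follow the mean approximately, while the second reduces the error. Define the \emph{speed} $v_i\ge0$ by
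\[
v_i^2=\|\dot u_i\|^2_{\bar\Sigma_i^{-1}}+\|\dot s_i\|^2_{\bar\Sigma_i}.
\]

\begin{lemma}[Energy]\label{lem:energy}
Let $\rho$ be a sufficiently small constant. If all drifts are at most $7\theta$ during $[0,T]\subseteq[0,1]$, then
\[
\int_0^T\sum_{i=1}^N\big(K_i^2+v_i^2\big)\,dt=\MO(N).
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\rho$ or $\theta$. By~\eqref{eq:flow},
\[
K_i^2\|\bar e_i\|^2_{\bar\Sigma_i^{-1}}=\|\dot u_i-\bar\Sigma_i\dot s_i\|^2_{\bar\Sigma_i^{-1}}=v_i^2-2\ip{\dot u_i}{\dot s_i}.
\]
The inner products sum to zero by~\eqref{eq:tel}. Since $\bar\xi_i>0$ implies $\|\bar e_i\|_{\bar\Sigma_i^{-1}}\le\rho$, we obtain
\begin{equation}\label{eq:speed}
\sum_iv_i^2\le\rho^2\sum_iK_i^2 .
\end{equation}

Fix a link and omit its index. We have $\dot e=-K\bar e+(\bar\Sigma-\Sigma)\dot s$, and therefore
\[
\rho^2\frac{d}{dt}\gamma^2=-2K\,e^\top\Sigma^{-1}\bar e+2e^\top\Sigma^{-1}(\bar\Sigma-\Sigma)\dot s-e^\top\Sigma^{-1}\dot\Sigma\,\Sigma^{-1}e .
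\]
By Lemma~\ref{lem:accurate}, $\gamma<1$ and $\|\dot s\|_\Sigma\le2v$. Part (c) bounds the first term by $-2K\rho^2\gamma(\gamma-\frac1{16})$, and part (b) bounds the second by $4\rho^2v$. Lemma~\ref{lem:perturb}, applied to infinitesimal changes of $s$, gives $\|\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}\|=\MO(v)$, so the third term is $\MO(\rho^2v)$. Hence
\[
-\dot\xi\le\tfrac34-2K\gamma\big(\gamma-\tfrac1{16}\big)+\MO(v).
\]
Part (a) gives $\xi^{-q-1}=\Theta(K)$. If $\gamma\ge\frac14$, the middle term is at most $-\frac3{32}K$. If $\gamma<\frac14$, then $\xi\ge\frac3{16}$, so $K=\MO(1)$ and $K^2=\MO(K)$. In both cases,
\[
-\xi^{-q-1}\dot\xi\le-cK^2+CK(1+v)
\]
for constants $c,C>0$.

Now consider the potential $\Psi=\frac1q\sum_i\xi_i^{-q}$. It depends only on the state and $t$, so it is continuous across refreshes. Let $S^2=\sum_iK_i^2$. The Cauchy--Schwarz inequality and~\eqref{eq:speed} give
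\[
\dot\Psi\le-cS^2+C\sqrt N\,S+C\rho S^2 .
\]
Fix $\rho\le c/(2C)$. Then $\dot\Psi\le-\frac c4S^2+\frac{C^2}{c}N$. Since $\Psi(0)=\MO(N)$ and $\Psi(T)\ge0$, integration yields $\int_0^TS^2\,dt=\MO(N)$. The bound on the speeds follows from~\eqref{eq:speed}.
\end{proof}

\subsubsection{Lazy propagation}

It remains to follow~\eqref{eq:flow} and to schedule the refreshes so that all drifts stay below $7\theta$. Build a complete binary tree whose leaves are the links, in order. Suppose node $\nu$ covers the links $l+1,\dots,r$. A \emph{motion} of $\nu$ is a tuple $(\Delta x_l,\dots,\Delta x_r,\Delta y_l,\dots,\Delta y_r,\tau)$ such that
\begin{equation}\label{eq:motion}
\Delta u_i=\bar\Sigma_i\Delta s_i-\tau K_i\bar e_i\qquad(l<i\le r).
\end{equation}

\begin{lemma}\label{lem:motion}
Every $z=(\Delta y_l,\Delta y_r,\tau)\in\R^{2d+1}$ extends to exactly one motion of $\nu$, and this motion depends linearly on $z$.
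\end{lemma}

\begin{proof}
Given $z$, the system~\eqref{eq:motion} has $2d(r-l)$ equations and equally many unknowns. If $z=0$, then~\eqref{eq:tel} gives $\sum_i\|\Delta s_i\|^2_{\bar\Sigma_i}=\sum_i\ip{\Delta u_i}{\Delta s_i}=0$. So all $\Delta s_i$ and $\Delta u_i$ vanish, and the system is nonsingular.
\end{proof}

We identify $z$ with its motion and define its \emph{size} by $|z|_\nu^2=\sum_{l<i\le r}|(\Delta u_i,\Delta s_i,\tau)|_i^2$. Node $\nu$ stores a \emph{summary} consisting of three matrices of constant dimensions:
\begin{itemize}
\item the linear map $z\mapsto(\Delta x_l,\Delta x_r)$;
\item the quadratic form $z\mapsto|z|_\nu^2$;
\item if $\nu$ is internal and its children meet at index $j$, the linear map $z\mapsto\Delta y_j$.
\end{itemize}
The last map tells us how a motion of $\nu$ restricts to the two children.

The summary of a leaf is read off from its model. The summary of an internal node is computed from those of its children in $\MO(1)$ time. Indeed, motions of the children combine to a motion of $\nu$ exactly when they agree on $\tau$, $\Delta y_j$, and $\Delta x_j$. Equating their two expressions for $\Delta x_j$ gives $d$ linear equations in $\Delta y_j$, which have a unique solution by Lemma~\ref{lem:motion}. Substituting this solution gives the other two matrices.

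Each node also stores a \emph{pending} motion $z_\nu$, initially zero. A node of height $h$, which covers $2^h$ links, has the threshold
\[
\theta_h=2^{-h/4}\theta .
\]
To \emph{flush} a leaf, add its pending motion to its anchor, reset the pending motion to zero, refresh the link, and recompute the summary. To flush an internal node $\nu$, do the following.
\begin{enumerate}
\item Add the restrictions of $z_\nu$ to the pending motions of the children, and set $z_\nu=0$.
\item Flush each child whose pending motion has size at least the child's threshold.
\item Recompute the summary of $\nu$.
\end{enumerate}

The centering algorithm refreshes all links, builds the summaries, and repeats the following \emph{step} while $t<1$:
\[
\tau\leftarrow\min\Big(1-t,\ \frac{\theta_H}{|(0,0,1)|_{\rm root}}\Big),\qquad z_{\rm root}\leftarrow(0,0,\tau),\qquad t\leftarrow t+\tau,\qquad\text{flush the root.}
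\]
A step represents following~\eqref{eq:flow} for time $\tau$, with refreshes taking place at its end. Once $t=1$, we push all pending motions to the anchors, without refreshing, and read off the state.

\begin{proof}[Proof of Lemma~\ref{lem:center}]
\emph{Correctness.} A model changes only when all ancestors of its leaf are being flushed. At that moment their pending motions are zero, and their summaries are about to be recomputed. So the meaning of a pending motion never changes while it is stored. By induction on the steps, the following hold between steps.
\begin{enumerate}
\item[(i)] The displacement of a link from its anchor is the sum of the contributions of the pending motions on its path to the root.
\item[(ii)] Every pending motion has size at most the threshold of its node.
\end{enumerate}
Both also hold during a step if we regard the part traversed so far as pending at the root. In particular, each refresh sees the true current $(u_i,s_i)$, and every drift is at most $\sum_{h\ge0}\theta_h<7\theta$. Thus Lemmas~\ref{lem:accurate} and~\ref{lem:energy} apply throughout. At $t=1$ all slacks are positive, and the stored estimates are $\rho$-estimates, as required.

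\emph{Number of flushes.} Let $W_i=\bar\xi_i^{-1}(1+v_i^2)^{1/2}$, which is the norm of the velocity of link $i$. Suppose a node $\nu$ of height $h$ is flushed at time $t_2$. Let $t_1$ be the time of its previous flush, or $0$ if there is none. The models below $\nu$ are constant between these times, and at both times the proper ancestors of $\nu$ have nothing pending. So $z_\nu$ is the entire displacement of the links of $\nu$ during $[t_1,t_2]$. Except for the last flush of the root, its size is at least $\theta_h$. The triangle inequality then gives
\begin{equation}\label{eq:charge}
\theta_h\le\int_{t_1}^{t_2}\Big(\sum_{i\in\nu}W_i^2\Big)^{1/2}dt .
\end{equation}
Let $X_\nu=\sum_{i\in\nu}W_i^{3/2}$. The $\ell_2$ norm is at most the $\ell_{3/2}$ norm, so the integrand is at most
\[
X_\nu^{2/3}\le2^{-h/3}\big(2^h+X_\nu\big),
\]
as one sees by treating $X_\nu\le2^h$ and $X_\nu>2^h$ separately. Young's inequality and $q\ge2$ give
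\[
W_i^{3/2}\le\bar\xi_i^{-6}+1+v_i^2\le K_i^2+1+v_i^2 .
\]
Now sum~\eqref{eq:charge} over the flushes at height $h$. By Lemma~\ref{lem:energy}, their number up to any time $T$ is at most
\[
\frac{2^{-h/3}}{\theta_h}\int_0^T\Big(2N+\sum_i(K_i^2+v_i^2)\Big)dt=\MO\big(2^{-h/12}N\big),
\]
not counting the last flush of the root. Summing over $h$ gives $\MO(N)$ flushes. In particular, the algorithm terminates.

\emph{Cost of the refreshes.} A flush takes $\MO(1)$ time apart from recursive calls and refreshes. The initial refreshes take $\MO(N)$ time. A later refresh of link $i$ costs $\MO(\bar\xi_i^{-q})$, where $\bar\xi_i$ belongs to the model in force during $[t_1,t_2]$. By~\eqref{eq:charge} with $h=0$,
\[
\bar\xi_i^{-q}\le\frac1\theta\int_{t_1}^{t_2}K_i(1+v_i^2)^{1/2}\,dt\le\frac1\theta\int_{t_1}^{t_2}\big(K_i^2+1+v_i^2\big)\,dt .
\]
These costs sum to $\MO(N)$ by Lemma~\ref{lem:energy}.
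\end{proof}

\subsection{Algorithms for convex bodies}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Start with $x=0$, $y=0$, and a small constant $\beta$. Each $g_i$ is within a factor $e^{\pm\beta}$ of the uniform density on $Q^2$. So $(0,\frac13I)$ is an $\MO(\beta)$-estimate of $g_i$, and $\gamma_i=\MO(\beta/\rho)$. For small $\beta$, the hypotheses of Lemma~\ref{lem:center} hold.

Repeat the following phase. Apply Lemma~\ref{lem:center}, and improve the estimates to $(c_2/4)$-estimates using Lemma~\ref{lem:estimate}. Then multiply $\beta$ and all $y_i$ by $1+a$, where $a>0$ is a small constant. This replaces $g_i$ by the density proportional to $g_i^{1+a}$. By Lemma~\ref{lem:perturb}, the estimates remain $c_2$-estimates, and $\gamma_i\le\frac12+\MO(a/\rho)\le\frac34$. So the next phase can begin.

Each phase takes $\MO(N)$ time. After $\MO(\log\frac1\delta)$ phases, $\beta$ is a large enough multiple of $1/\delta$ for Lemma~\ref{lem:cert} to give the claim.
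\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $L=\max_{1\le i\le n+1}\dist(p_0,R_i)$. Then $L\le\OPT\le(2n+1)L$, where the upper bound comes from visiting the point of each region nearest to $p_0$, as in~\cite{qqc}. If $L=0$, this tour is optimal. Otherwise, translate and scale so that $p_0=0$ and $(2n+1)L=1$. An optimal tour then lies in $Q$. For $x\in Q^{n+2}$, define
\[
G(x)=\sum_{i=1}^{n+1}\|x_i-x_{i-1}\|+2\sum_{i=0}^{n+1}\dist(x_i,R_i).
\]
We have $\min G\le\OPT$. Conversely, replacing each $x_i$ by its closest point in $R_i$ gives a tour of length at most $G(x)$, because each vertex lies on at most two segments.

Let $f_i(x_{i-1},x_i)$ be $\|x_i-x_{i-1}\|+2\dist(x_i,R_i)$, plus $2\|x_0\|$ if $i=1$, all divided by $8\sqrt d$. These functions are convex, take values in $[0,1]$, and can be evaluated with one oracle call. Their sum is $G/(8\sqrt d)$. Apply Theorem~\ref{thm:chain} with $N=n+1$ and $\delta=\eps L/(8\sqrt d\,N)$. The resulting tour has length at most $\OPT+\eps L\le(1+\eps)\OPT$, and $\log\frac1\delta=\MO(\log\frac n\eps)$.
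\end{proof}

\section{Disjoint convex fat bodies}\label{sec:fat}

This section uses the packing and grouping arguments of Qi, Qi, and Chen~\cite{qqc}. We include proofs because we allow bounded ply.

\subsection{Packing}

\begin{lemma}\label{lem:pack}
There is a constant $C\ge1$, depending on $d$ and $\Gamma$, with the following property. If a path of length $\ell$ meets $b\ge C\Lambda$ regions, all with $r_i\ge r$, then $r\le C\Lambda\ell/b$.
\end{lemma}

\begin{proof}
Shrink each of these regions by the factor $r/r_i$ toward a point where the path meets it. The shrunken copy lies in the region, has volume $\Omega(r^d)$, and lies within distance $\Gamma r$ of the path. The $\Gamma r$-neighborhood of the path is covered by at most $1+\ell/r$ balls of radius $(\Gamma+1)r$. No point lies in more than $\Lambda$ copies, so $b\le C'\Lambda(1+\ell/r)$ for a constant $C'\ge1$. Take $C=2C'$.
\end{proof}

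\subsection{Grouping}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Let $b=\lceil6\Gamma C\Lambda/\eps\rceil$. Divide the sequence into groups of $b$ consecutive regions, leaving fewer than $b$ at the end. In each full group, take a region with the smallest $r_i$ and fix any point in it as a \emph{pin}.

Let $\ell_j$ be the length of the part of an optimal tour between the first and last regions of group $j$. Then $\sum_j\ell_j\le\OPT$. By Lemma~\ref{lem:pack}, moving the corresponding vertex of this tour to the pin of group $j$ adds at most $2\Gamma C\Lambda\ell_j/b\le\eps\ell_j/3$ to the length. So some tour through all the pins has length at most $(1+\eps/3)\OPT$.

The pins divide the instance into independent instances with fewer than $2b$ regions each. Solve these with accuracy $\eps/3$ by Theorem~\ref{thm:convex}, and concatenate the tours. The approximation ratio is at most $(1+\eps/3)^2\le1+\eps$. The total time is $\MO(n\log\frac b\eps)=\MO(n\log\frac\Lambda\eps)$.
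\end{proof}

\section{Lower bound}\label{sec:lower}

We work in the plane until the end of the section. In this section $x$ and $y$ denote real coordinates.

\subsection{Hiding a contact point}

Fix a $C^2$ function $\chi\colon\R\to\R$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Let $\kappa\le\frac1{20}$ be a sufficiently small positive constant, and let $w_j=\kappa(\kappa/4)^j$. Consider a string $\omega$ of $D$ symbols $(\alpha_j,\sigma_j)\in\{\pm1\}^2$. Starting from $x_0=0$ and $\ell_0\equiv0$, define points and affine functions by
\[
x_{j+1}=x_j+\alpha_{j+1}\kappa w_j,\qquad\ell_{j+1}(x)=\ell_j(x)+\sigma_{j+1}\kappa w_j(x-x_j).
\]
Let $I_j=[x_j-w_j,x_j+w_j]$ and $P_j(x)=\ell_j(x)+(x-x_j)^2$. The interval $I_{j+1}$ lies inside the middle half of $I_j$. Set
\[
\phi_\omega(x)=x^2+\sum_{j=0}^{D-1}\chi\Big(\frac{x-x_j}{w_j}\Big)\big(P_{j+1}(x)-P_j(x)\big).
\]

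\begin{lemma}\label{lem:phi}
The function $\phi_\omega$ has the following properties.
\begin{enumerate}
\item[(a)] Outside the interior of $I_j$, it depends only on the first $j$ symbols.
\item[(b)] $\phi_\omega''\ge1$ everywhere.
\item[(c)] $|\phi_\omega'-\ell_j'|\le2w_j$ on $I_j$. In particular, $|\phi_\omega'|\le2\kappa$ on $I_0$.
\item[(d)] $\phi_\omega(x)\ge\ell_D(x)+\frac12(x-x_D)^2$ for all $x$, with equality at $x_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms with index at least $j$ vanish outside the interior of $I_j$, which gives (a).

The function $P_{j+1}-P_j$ is affine. On $I_j$ its values are $\MO(\kappa w_j^2)$ and its slope is $\MO(\kappa w_j)$. So term $j$ has second derivative $\MO(\kappa)$, and this derivative vanishes both outside $I_j$ and on the middle half of $I_j$. At each point, at most one term therefore contributes. Hence $\phi_\omega''\ge2-\MO(\kappa)\ge1$.

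On $I_j$, the function $x^2$ and the terms with index below $j$ sum to $P_j$. Thus $\phi_\omega'=\ell_j'\pm2w_j$ at the two endpoints of $I_j$, and (c) follows from convexity. Finally, $\phi_\omega=P_D$ on $I_D$, so (b) implies (d).
\end{proof}

Let $\bar\omega$ be $\omega$ with every $\sigma_j$ negated. This keeps the points $x_j$ and negates the functions $\ell_j$. For a large parameter $L$, the \emph{gadget} of $\omega$ consists of the two convex bodies
\[
A_\omega=\{(x,y):|x|\le1,\ \phi_\omega(x)\le y\le2\},\qquad B_\omega=\{(x,-y-1/L):(x,y)\in A_{\bar\omega}\}.
\]
Each contains a disk of radius $\frac12$ and has diameter at most $4$. By Lemma~\ref{lem:phi}(d), $A_\omega$ lies on or above the graph of $\ell_D$, and $B_\omega$ lies strictly below it. At abscissa $x_D$ the vertical gap between them is $1/L$.

We say that a query to either body \emph{reaches depth $j$} if the abscissa of the answer lies in $I_j$.

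\begin{lemma}[Blocking]\label{lem:block}
Fix a query to one body of the gadget, and fix the first $j<D$ symbols. There is a \emph{blocking} value of symbol $j+1$ for which the query does not reach depth $j+1$, whatever the later symbols are. For this value, the answer does not depend on the later symbols.
\end{lemma}

\begin{proof}
By reflection it suffices to consider a query $(z_1,z_2)$ to $A_\omega$. If the answer has abscissa $x\in(-1,1)$, then
\[
z_1=x+\lambda\phi_\omega'(x),\qquad\text{where }\lambda=\max(0,\phi_\omega(x)-z_2).
\]
For a query below the graph, this is the normality condition. For the other queries, $x=z_1$ and $\lambda=0$.

Suppose that neither $(1,1)$ nor $(-1,-1)$ is blocking. Then the query reaches depth $j+1$ for some continuation of each. Let $x_\pm$, $s_\pm$, and $\lambda_\pm$ be the corresponding abscissas, slopes, and multipliers. By the construction and Lemma~\ref{lem:phi}(c),
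\[
x_+-x_-\ge\tfrac32\kappa w_j,\qquad s_+-s_-\ge\kappa w_j,\qquad|s_-|\le2\kappa .
\]
The two functions agree at the endpoints of $I_j$ and are $2\kappa$-Lipschitz on $I_j$. Hence $|\lambda_+-\lambda_-|\le8\kappa w_j$. Subtracting the two expressions for $z_1$ gives the contradiction
\[
0=(x_+-x_-)+\lambda_+(s_+-s_-)+(\lambda_+-\lambda_-)s_-\ge\tfrac32\kappa w_j-16\kappa^2w_j>0 .
\]

For the last claim, all bodies with the same first $j+1$ symbols coincide outside the vertical strip over $I_{j+1}$. An answer outside this strip is thus a locally nearest point in all of them. By convexity it is the nearest point in all of them.
\end{proof}

\subsection{The hard instances}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
First let $d=2$ and $n=2M$. Put $L=\eps^{-1/2}$, and let $D$ be the largest integer with $w_D\ge L^{-1/4}$. Then $D=\Theta(\log\frac1\eps)$. Choose $M$ independent uniformly random strings, and translate the gadget of the $i$th string by $(0,iL)$. The tour starts at $(0,0)$, visits the bodies in the order $A_1,B_1,\dots,A_M,B_M$, and ends at $(0,(M+1)L)$. The bodies are disjoint and fat, and their radii and fatness bound do not depend on the strings.

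\emph{A good tour locates many contact points.} Consider the tour that crosses each gap vertically at abscissa $x_D$. Each of its other $M+1$ segments has horizontal extent at most $2\kappa$ and vertical extent at least $L/2$, so its length exceeds its vertical extent by $\MO(1/L)$. Thus $\OPT\le(M+1)L+\MO(M/L)$. Since $\eps L=1/L$, every correct output also has length at most $(M+1)L+\MO(M/L)$.

Suppose a tour uses the points $a=(a_1,a_2)\in A_i$ and $b=(b_1,b_2)\in B_i$, written in the coordinates of gadget $i$. Let $E_i=\|a-b\|+a_2-b_2$. Bounding each segment outside the gadgets by its vertical extent shows that the tour has length at least $(M+1)L+\sum_iE_i$. We have $b_2\le\ell_D(b_1)$ and $|\ell_D'|\le1$, so Lemma~\ref{lem:phi}(d) gives
\[
E_i\ge\|a-b\|-|a_1-b_1|+\tfrac12(a_1-x_D)^2\ge\tfrac12(a_1-x_D)^2 .
\]
For a correct output, at least $M/2$ gadgets have $E_i=\MO(1/L)$. In those gadgets $|a_1-x_D|=\MO(L^{-1/2})\le w_D$, so $a_1\in I_D$.

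\emph{A query reveals few symbols.} Suppose the algorithm makes $T$ queries. When it halts, append $M$ further queries, one to each $A_i$ at the point output for that body. We answer all queries while revealing the strings gradually. On a query to gadget $i$, reveal the next unrevealed symbols of its string one at a time. Stop after a symbol that is blocking for this query, or when the string is exhausted.

By Lemma~\ref{lem:block}, the revealed symbols determine the answer. The unrevealed symbols therefore remain independent and uniform. Each new symbol is blocking with probability at least $\frac14$, so each query reveals at most $4$ symbols in conditional expectation. The expected total is at most $4(\mathbb E[T]+M)$.

If the output is correct, then at least $M/2$ of the appended queries reach depth $D$. No symbol is blocking for such a query, so the whole string of its gadget ends up revealed. Therefore
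\[
4(\mathbb E[T]+M)\ge\frac23\cdot\frac M2\cdot D .
\]
For small $\eps$, this gives $\mathbb E[T]\ge M(D/12-1)=\Omega(n\log\frac1\eps)$, and some instance attains this average.

For odd $n$, prepend the unit disk centered at $(0,L/2)$. The tour used to bound $\OPT$ already passes through it. For $d>2$, take the product of every body with $[-1,1]^{d-2}$, and set the new coordinates of the endpoints to zero. Closest point queries split over the two factors, and projecting a tour onto the plane does not lengthen it. So the same argument applies.
\end{proof}

\appendix
\section{Appendix}

\subsection{Smoothing: omitted proofs}

We first derive a tail bound from Fact~\ref{fact}. Let $g$ be log-concave with mean $0$ and covariance $I$. If $g(w)\ge c_0/2$, then $g\ge c_0/2$ on the convex hull of $w$ and the ball of radius $c_0$ about the origin. This hull has volume $\Omega(\|w\|)$, so $\|w\|<R$ for a constant $R$. Thus $g\le g(0)/2$ on the sphere of radius $R$. Concavity of $\log g$ along rays gives $g(w)\le g(0)2^{-\|w\|/R}$ for $\|w\|\ge R$. Hence there are constants $c,C>0$ such that
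\begin{equation}\label{eq:tail}
g(w)\le Ce^{-c\|w\|}\qquad\text{for all }w\in\R^k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
Change coordinates so that $g$ has mean $0$ and covariance $I$. Then $\lambda=a+\|b\|$. For $0\le\tau\le1$, let $h_\tau(w)=g(w)^{1+\tau a}e^{\tau\ip bw}$. Wherever $g>0$,
\[
|\partial_\tau h_\tau(w)|\le\lambda\big(|\log g(w)|+\|w\|\big)\,g(w)^{1+\tau a}e^{\lambda\|w\|}.
\]
Take $c_1\le\min(1,c/8)$. Since $g$ is bounded, $(1+|\log g|)g^{1+\tau a}=\MO(\sqrt g)$. By~\eqref{eq:tail}, it follows that $|h_1(w)-g(w)|=\MO(\lambda e^{-c\|w\|/4})$. So the moments of orders $0$, $1$, and $2$ of $h_1$ differ from those of $g$ by $\MO(\lambda)$. For small $c_1$, normalizing $h_1$ preserves this bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Take $c_2=\min(c_0,\frac14)$, and change coordinates so that the given estimate is $(0,I)$. The true mean is then $\MO(1)$, and the eigenvalues of the true covariance lie in $[\frac45,\frac43]$. Fact~\ref{fact} gives $g(0)=\Theta(1)$. So the function $h=e^{V(0)-V}=g/g(0)$ has integral $\Theta(1)$ and satisfies a bound of the form~\eqref{eq:tail}. It suffices to compute $\int Ph$, for each monomial $P$ of degree at most $2$, with additive error a small constant times $\eta$.

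Let $J$ be a positive integer. Divide $[-J,J]^k$ into cubes of side $\mu=J^{-k-2}$, and use the midpoint Riemann sum. There are four sources of error, each contributing $\MO(1/J)$.
\begin{enumerate}
\item The integral outside $[-J,J]^k$ is $\MO(1/J)$ by the tail bound.
\item Every superlevel set of $h$ is convex, so its boundary meets $\MO((J/\mu)^{k-1})$ cubes. Integrating over the levels shows that the oscillations of $h$ on the cubes sum to $\MO((J/\mu)^{k-1})$. Since $|P|\le J^2$, replacing $h$ by its midpoint values costs $\MO(J^2\mu^k(J/\mu)^{k-1})=\MO(J^{k+1}\mu)$.
\item The oscillation of $P$ on a cube is $\MO(J\mu)$. Since $h=\MO(1)$, replacing $P$ by its midpoint values costs $\MO(J^{k+1}\mu)$.
\item Each value of $h$ has the form $e^{-a}$ with $a\ge-\MO(1)$. We approximate it by $0$ if $a>J$, and by $\MO(J)$ terms of the Taylor series otherwise. The error is $\MO(e^{-J})$ per value and $\MO(J^{k+2}e^{-J})$ in total.
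\end{enumerate}
There are $\MO(J^{k(k+3)})$ cubes, and each takes $\MO(J)$ time. Choose $J=\Theta(1/\eta)$ and $q=k(k+3)+1$.
\end{proof}

\subsection{Centering: omitted proof}

\begin{proof}[Proof of Lemma~\ref{lem:accurate}]
We omit the index $i$, and the implied constants do not depend on $\rho$ or $\theta$. We use induction on the refreshes. Let $\xi^0$ be the true slack at a refresh. The induction hypothesis is that $0<\xi^{\rm old}\le2\xi^0$ and that the previous estimate is a $c_2$-estimate of the current density. This holds at $t=0$, since $\xi^{\rm old}=\frac12$ and $\xi^0\ge\frac7{16}$. For later refreshes it follows from (a) and (b) for the preceding model, since $\rho\le c_2$.

Lemma~\ref{lem:estimate} therefore applies and returns a $2\theta\xi^0$-estimate. At this moment $\|e\|_{\Sigma^{-1}}<\rho$, and the norms $\|e\|_{\Sigma^{-1}}$ and $\|\bar e\|_{\bar\Sigma^{-1}}$ differ by $\MO(\theta\xi^0)$. Their squares differ by $\MO(\rho\theta\xi^0)$, so $|\bar\xi-\xi^0|=\MO(\theta\xi^0/\rho)$. For small $\theta/\rho$ this gives $\bar\xi\in[0.9\xi^0,1.1\xi^0]$. Also, $\bar\xi\le1$ by definition.

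Now consider a later moment at which this model is in force. Since the drift is at most $7\theta$, the quantities $\|\Delta u\|_{\bar\Sigma^{-1}}$, $\|\Delta s\|_{\bar\Sigma}$, and $\tau$, measured from the anchor, are at most $7\theta\bar\xi$. Apply Lemma~\ref{lem:perturb} to the density at the anchor, with $a=0$ and $b=\Delta s$. It shows that $(\bar m,\bar\Sigma)$ is an $\MO(\theta\bar\xi)$-estimate of the current density. Consequently
\[
\|\bar e-e\|_{\Sigma^{-1}}\le\|\Delta u\|_{\Sigma^{-1}}+\|\bar m-m\|_{\Sigma^{-1}}=\MO(\theta\bar\xi).
\]
Comparing squared norms as before gives $|\xi-\bar\xi|=\MO(\theta\bar\xi/\rho)$. For small $\theta/\rho$, these three estimates imply (b), (c), and (a), respectively.
\end{proof}

\end{document}
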